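\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\APg}{\overline{\operatorname{AP}}_g}
\newcommand{\Avor}{\overline{\operatorname{A}}_g^{\mathrm{Vor}}}
\newcommand{\str}{\operatorname{Stratum}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The size of the extra components]{The size of the extra components in the functorial compactification of $A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{}
Let $A_g$ be the moduli space of principally polarized complex abelian varieties. Alexeev \cite{Ale02} compactified it by the moduli space $\APg$ of stable semiabelic pairs. The closure of $A_g$ is called the main component, and its normalization is the second Voronoi compactification $\Avor$. From $g=4$ on, $\APg$ has other irreducible components. Following \cite{Ale01}, we call them ETs.

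The note \cite{Ale01} gives the estimate $2^g-g-3\le\dim\APg<g!$ for $g\ge5$. We improve both sides and determine the dimension up to a polynomial factor: there is a constant $c>0$ such that, for large $g$,
\[
 c\,\frac{g!}{g^{3/2}\log^2 g}\ \le\ \dim\APg\ \le\ 6\,\frac{g!}{g}.
\]
The exact power of $g$ remains open.

The same note conjectures that the Torelli image of a stable curve lies on an ET exactly when its dual graph is not planar, and proves this for $g\le4$. We show that planar graphs never lead to an ET, and that the converse is false for every $g\ge5$. One counterexample is $K_5$, which \cite{Ale01} proposes as the test case.

The closest later work known to us is that of Dutour Sikiri\'c and Garber \cite{DG}, who classify the periodic triangulations of $\bZ^g$ for $g\le4$ and find $950$ of them for $g=5$. We know of no earlier improvement of the bounds or decision of the conjecture. The sections treat, in order:
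\begin{enumerate}
\item Why ETs can be large.
\item How to measure strata and how to build them.
\item Bounds for the dimension.
\item The lower bound in detail.
\item ETs and Jacobians of stable curves.
\end{enumerate}

\section{Why ETs can be large}

The deepest strata of $\APg$ correspond to decompositions of the torus $\bR^g/\bZ^g$, which has lattice volume $g!$, into lattice polytopes. A simplicial cell with $g+2$ vertices carries one parameter and imposes no gluing condition. So we want many such cells of small volume.

Such a cell is the shadow of a $(g+1)$-dimensional simplex. We therefore triangulate a region one dimension higher and sweep a surface through it, one simplex at a time. If there are about $(g+1)!$ simplices and the sweep can be done in polynomially many rounds, then some round passes a great many simplices at once. Their shadows are cells of a single decomposition. The main difficulty is that a simplex with a vertical facet is useless, because its shadow is not simplicial.

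Reading a triangulation as a sequence of flips one dimension lower is a familiar idea from cyclic polytopes \cite{Ram}, \cite[\S6.1]{DRS}. Decompositions with many independently flippable cells are also used to count triangulated spheres \cite{NSW}.

\section{How to measure strata and how to build them}

Let $X=\bZ^r$. A \emph{decomposition} $\Delta$ is an $X$-periodic face-fitting decomposition of $X_\bR$ into polytopes, with vertex set $X$. Thus the only lattice points of a cell are its vertices. Cells of codimension one are \emph{walls}. Pulling the vertices in lexicographic order refines any decomposition to a periodic triangulation.

\begin{defn}
For a cell $\delta$, let $L_\delta$ be the group of integral affine relations $(\lambda_v)$ among its vertices, and let $l_\delta$ be its rank. The group $K(\Delta)$ is obtained from $\bigoplus L_\delta$ by identifying each relation with its translates, and with the same relation regarded in a larger cell. We write $h^0(\Delta)$ for the rank of $K(\Delta)$.
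\end{defn}

The space $\Hom(K(\Delta),\bR)$ is the $H^0(\Delta,\widehat{\mathbb L})$ of \cite{Ale01}. If all walls are simplices, then
\begin{equation}\label{eq:simp}
 h^0(\Delta)=\sum l_\delta\qquad(\text{sum over the maximal cells modulo }X).
\end{equation}
We use the following results of \cite[\S5]{Ale02}; see also \cite[\S\S2--3]{Ale01}. The dimension bounds need only the list of strata and (S2).
\begin{enumerate}
\item[(S1)] $\APg$ has one locally closed stratum $\str[\Delta]$ for each decomposition of $\bR^r$, $0\le r\le g$, up to $\operatorname{GL}_r(\bZ)$. Under degeneration the decomposition, pulled back to $\bR^g$, is subdivided.
\item[(S2)] $\dim\str[\Delta]=h^0(\Delta)+\binom{g+1}2-\binom{r+1}2$.
\item[(S3)] Suppose that the vertices of each cell generate the lattice of its affine span. Then, up to a finite group, the stratum is a torsor under $\Hom(K(\Delta),\bC^*)$ over the irreducible space parametrizing the semiabelian group. In particular it is irreducible if $K(\Delta)$ is torsion-free.
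\item[(S4)] If $\Delta$ is Delaunay, with second Voronoi cone $\sigma$, then $\str[\Delta]$ contains the image of a stratum of $\Avor$. This image has dimension $\binom{g+1}2-\dim\sigma$.
\end{enumerate}

We now make the sweep precise. Let $P\subset\bR^d$ be a $d$-polytope with vertices $v_1,\dots,v_{d+2}$, whose affine relation $\mu$ has no zero coefficient. Let $\Sigma=\{\beta\in\bR_{\ge0}^{d+2}:\sum\beta_j=1\}$ and
\[
 \pi:\Sigma\times\bR^n\to P\times\bR^n,\qquad(\beta,z)\mapsto\Big(\sum\beta_jv_j,\ z\Big).
\]
The fibers of $\pi$ are parallel to $(\mu,0)$, which we call the \emph{upward} direction. No facet of $\Sigma\times\bR^n$ is vertical, and the fibers over $\partial P\times\bR^n$ are points.

Let $T$ be a $\bZ^n$-periodic triangulation of $\Sigma\times\bR^n$ whose vertices are the lattice points. A \emph{clock} is a $\bZ^n$-invariant real function $\Phi$ on the maximal simplices which does not decrease when a wall is crossed upward, and does not change when a vertical wall is crossed. A maximal simplex is \emph{good} if it has no vertical facet and $\Phi$ is strictly smaller on every simplex adjacent to it from below.

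\begin{lem}\label{lem:sweep}
For each $m\in\bR$ there is a $\bZ^n$-periodic face-fitting decomposition of $P\times\bR^n$ which agrees with $T$ over $\partial P$, and whose only cells other than simplices are the $\pi(\sigma)$ with $\sigma$ good and $\Phi(\sigma)=m$. These are distinct simplicial polytopes of dimension $d+n$ with $d+n+2$ vertices.
\end{lem}

\begin{proof}
Call a maximal simplex early if $\Phi<m$ on it, and late otherwise. Count the region below $\Sigma\times\bR^n$ as early and the region above as late. A general fiber passes from early to late exactly once. So the nonvertical walls and boundary facets that separate early from late form the graph of a piecewise affine function on $P\times\bR^n$.

A jump of this function in codimension one would give a vertical wall between an early and a late simplex, and there is no such wall. Since $P\times\bR^n$ is convex, the pieces around any point are connected through codimension one. Hence the function is continuous. Its graph is a subcomplex of $T$, and projects to a triangulation that agrees with $T$ over $\partial P$.

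Let $\sigma$ be good with $\Phi(\sigma)=m$. As $\sigma$ has no vertical facet, the relation among its projected vertices has no zero coefficient. None of these points is interior to $\pi(\sigma)$, because they lie over $\partial P$. So all are vertices of $\pi(\sigma)$, and $\pi(\sigma)$ is simplicial. The lower facets of $\sigma$ lie in the graph and project to a triangulation of $\pi(\sigma)$. Different simplices have no lower facet in common. We may therefore merge these facets into $\pi(\sigma)$, for all such $\sigma$ at once, without changing any proper face of $\pi(\sigma)$.
\end{proof}

\section{Bounds for the dimension}

\begin{thm}\label{thm:lower}
There is $c>0$ such that for all large $g$ the space $\APg$ has an ET of dimension at least $c\,g!/(g^{3/2}\log^2g)$.
\end{thm}

\begin{thm}\label{thm:upper}
For all large $g$, $\dim\APg\le6\,(g-1)!$.
\end{thm}

Theorem \ref{thm:lower} is proved in the next section. It does not use the lower bound of \cite{Ale01}. That bound applies \eqref{eq:simp} to the lattice $D_g$, but for $g\ge5$ the half-cubes of $D_g$ have facets which are not simplices, so there are gluing conditions that the count omits.

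For Theorem \ref{thm:upper} we need some Ehrhart theory. The lattice volume of a $g$-dimensional lattice polytope $\delta$ is the sum of the nonnegative coefficients $h_0^*,\dots,h_s^*$ of its $h^*$-polynomial. Here $h_1^*$ is the number of lattice points minus $g+1$, and $g+1-s$ is the least $m\geq1$ for which $m\delta$ has an interior lattice point. Hofscheier, Katth\"an and Nill \cite[Theorem 1.4]{HKN}, extending results of Stanley and Hibi, proved that $h_1^*\le h_j^*$ for $1\le j<s$ whenever the lattice points of $\delta$ affinely generate the lattice.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $l_\delta$ is less than the volume of $\delta$, we have $h^0(\Delta)<r!$. By (S2) this settles the strata with $r<g$. Let $r=g$ and $k=\lfloor0.18g\rfloor$. A \emph{circuit} is a minimal affinely dependent set $Z$; the signs of its relation split it as $Z_+\sqcup Z_-$. Call a maximal cell \emph{wide} if its vertex set contains a circuit with more than $2k$ elements.

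Let $\delta$ be wide, with $|Z_+|\ge k+1$, and work in the lattice generated by its vertices. Add a set $Y$ of $g+2-|Z|$ vertices so that $Z\cup Y$ spans. The barycenter of $Z_-\cup Y$ is interior to $\delta$: adding a small multiple of the relation makes it a positive combination of all of $Z\cup Y$. So $(g+2-|Z_+|)\delta$ has an interior lattice point, and $s\ge k$. Thus $\delta$ has volume at least $(k-1)l_\delta$ in this lattice, and hence also in $X$. The wide cells therefore contribute at most $g!/(k-1)$ to the rank of $K(\Delta)$.

For the other cells, refine $\Delta$ to a periodic triangulation $T$. Two maximal simplices with a common wall, and remaining vertices $a,b$, contain a unique circuit $Z$, and $a,b\in Z$. The circuits of the walls inside $\delta$ span $L_\delta\otimes\bR$, since a function annihilated by them is affine. If $\delta$ is not wide, they have $|Z|\le2k$.

The sets $Z\setminus a$ and $Z\setminus b$ are simplices of $T$ with the same affine span, on opposite sides of their common facet. So $Z$ is determined by the simplex $Z\setminus b$ and its vertex $a$. A simplex of $T$ with $j$ vertices is determined by its barycenter, which lies in $\frac1jX$, so there are at most $j^g$ of them modulo $X$. This leaves at most $(2k)^{g+2}$ circuits. As $2k\le0.36g$ and $0.36e<1$,
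\[
 h^0(\Delta)\le\frac{g!}{k-1}+(2k)^{g+2}=\Big(\frac{50}9+o(1)\Big)(g-1)!.\qedhere
\]
\end{proof}

\section{The lower bound in detail}

Let $g$ be large, and put
\[
 R=\lfloor\sqrt g/4\rfloor,\qquad M=R-14,\qquad N=g-12-M,\qquad n=M+N.
\]
Write $\bR^g=\bR^{12}\times\bR^n$. We call $M$ of the coordinates $z_i$ of $\bR^n$ \emph{posts}, and the other $N$ \emph{beads}. We apply Lemma \ref{lem:sweep} over one fixed cell in $\bR^{12}$.

\subsection*{The base}
Let $\mu=(5,1,-1,1,-1,\dots,1,-1,-5)\in\bZ^{14}$.

\begin{lem}
There is a decomposition $\Delta_0$ of $\bR^{12}$ whose cells are simplices, except for the translates of one polytope $P$ with vertices $v_1,\dots,v_{14}$ and relation $\mu$.
\end{lem}

\begin{proof}
Identify $\{x\in\bZ^{14}:\sum x_j=1\}/\bZ\mu$ with $\bZ^{12}$, and let $v_j$ be the image of the $j$th basis vector. Write $x(S)=\sum_{j\in S}x_j$. The function
\[
 q(x)=\sum_{S:\ \mu(S)=0}x(S)\,(x(S)-1)
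\]
is nonnegative on the lattice and vanishes at the $v_j$.

Conversely, let $q(x)=0$, so that $x(S)\in\{0,1\}$ whenever $\mu(S)=0$. Subtract a multiple of $\mu$ so that the least of the six coordinates with $\mu_j=1$ is $0$. Then the six coordinates with $\mu_j=-1$ are nonnegative. These twelve have sum at most $1$, so at most one is nonzero. Grouping $x_1$, or $x_{14}$, with five suitable zero coordinates shows that it is nonnegative too. Hence $x$ is a basis vector.

The quadratic part of $q$ is rational and semidefinite. It is definite, since $q$ has finitely many lattice zeros. So the $v_j$ span a Delaunay cell $P$, which is simplicial. Triangulate this Delaunay decomposition periodically, and then restore the translates of $P$.
\end{proof}

\subsection*{The triangulation}
For each $i\le n$ we will choose an affine function $c_i$ on $\bR^{12}$ whose values at the vertices of any cell of $\Delta_0$ are distinct modulo $\bZ$. Let $V$ be the vertex set of a cell, and let $\Sigma_V$ be the simplex with barycentric coordinates $(\beta_v)_{v\in V}$. We triangulate $\Sigma_V\times\bR^n$ in three steps.

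\begin{enumerate}
\item Cut along the graphs $z_i=\sum_v\beta_v\lfloor\theta-c_i(v)\rfloor$, $\theta\in\bR$. As $\theta$ grows, the floors jump one at a time. So the region between consecutive graphs has the form $z_i=\sum_v\beta_vm_v+\beta_{v(i)}t_i$ with $m_v\in\bZ$ and $0\le t_i\le1$. After cutting for all $i$, each piece is a join of unit lattice cubes, one over each $v\in V$, with coordinates $t_i$ for $v(i)=v$.
\item Cut each cube along the hyperplanes $t_i=t_j$ in which $i$ is a post. In a piece, the posts divide $[0,1]$ into intervals $[\ell,\ell']$, called \emph{windows}. The piece is again a join of unit lattice cubes, one for each window, with coordinates $\tau_i=(t_i-\ell)/(\ell'-\ell)$ for the beads in that window.
\item List the $k$ beads of a window by increasing index. For each nonempty set $I$ of consecutive members of the list, cut along $\tau_I:=\sum_{i\in I}\tau_i\in\bZ$. This is Stanley's triangulation \cite{Sta} of $[0,1]^k$ into $k!$ unimodular simplices, which we call \emph{alcoves}.
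\end{enumerate}

The maximal simplices are the joins of alcoves, one from each window. On a face of a cube, steps (2) and (3) induce the same rule in the remaining coordinates, so these joins fit together. The result is $\bZ^n$-periodic and compatible with passing to faces of $\Sigma_V$. It is also compatible with translating $V$, which only shifts $\theta$.

We use this triangulation over the simplices of $\Delta_0$. For $P$ it gives a triangulation $T$ of $\Sigma\times\bR^n$. Any decomposition of $P\times\bR^n$ obtained from $T$ by Lemma \ref{lem:sweep}, together with its translates, then completes a decomposition of $\bR^g$.

It remains to choose the $c_i$. Put $u_i=4$ for a post and $u_i=3$ for a bead. The partial sums $W_j=\mu_1+\dots+\mu_j$, $1\le j\le13$, equal $5$ or $6$. So there are $0<\gamma_1<\dots<\gamma_{14}<1$ with
\[
 -\sum_{j=1}^{14}\mu_j\gamma_j=\sum_{j=1}^{13}W_j(\gamma_{j+1}-\gamma_j)=u_i.
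\]
Set $c_i(v_2)=\gamma_2+u_i$, and $c_i(v_j)=\gamma_j$ for $j\ne2$. Then $\sum\mu_jc_i(v_j)=0$, so $c_i$ extends to an affine function. A small affine perturbation makes it generic on the other cells without changing the cuts over $P$.

Now $T$ has a simple description. Put
\[
 x_i=z_i+u_i\beta_2,\qquad w_j=\beta_1+\dots+\beta_j\quad(0\le j\le13),
\]
and regard these as points on the circle $\bR/\bZ$. The cuts of step (1) are $x_i\equiv w_j$. Call the $w_j$ and the posts \emph{dividers}. The windows correspond to the $R$ arcs $[\ell,\ell']$ between consecutive dividers, and $\tau_i=(x_i-\ell)/(\ell'-\ell)$. Upward motion gives the points these velocities:
\[
 w_0:\ 0,\qquad\text{beads}:\ 3,\qquad\text{posts}:\ 4,\qquad w_1,\dots,w_{13}:\ 5\text{ or }6.
\]

A facet of a maximal simplex arises by deleting a vertex from one alcove. So the interior walls are of three kinds.
\begin{enumerate}
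\item[(a)] The two dividers of an empty window change places. At least one is a post, and the wall is vertical exactly when both are.
\item[(b)] A bead crosses a divider. The wall is not vertical.
\item[(c)] One $\tau_I$ crosses an integer $m$ with $0<m<p=|I|$. The upward derivative of $\sum_I(x_i-\ell)-m(\ell'-\ell)$ has sign
\[
 \epsilon(p,m)=\operatorname{sgn}\big((p-m)a+mb\big),\qquad a=3-\dot\ell,\quad b=3-\dot\ell',
\]
where a dot denotes velocity. The wall is vertical exactly when $\epsilon(p,m)=0$.
\end{enumerate}
The alcoves of the windows not involved are faces of the wall, and do not change.

\subsection*{The clock}
Let $\Psi=\sum\omega_{xy}\lfloor x-y\rfloor$, with the sum over the following pairs of points, in each of which $x$ is the faster one. Here $1\le j\le13$.
\begin{center}
\begin{tabular}{c|ccccc}
$(x,y)$&($w_j$, post)&($w_j$, bead)&(post, bead)&(post, $w_0$)&(bead, $w_0$)\\\hline
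$\omega_{xy}$&$N$&$1$&$1$&$12N$&$M+13$
\end{tabular}
\end{center}
Each post or bead has the same total weight as $x$ and as $y$, so $\Psi$ is $\bZ^n$-invariant. It is constant inside each maximal simplex. Taking all points in $[0,1)$ gives $|\Psi|\le26NR$.

For a window with $k$ beads put
\[
 \rho=\sum_I\sum_{m=1}^{\lfloor\tau_I\rfloor}\epsilon(|I|,m),\qquad\text{so that }|\rho|\le k^3.
\]
We damp this term for crowded windows. Let $\kappa=\lceil4\sqrt g\log g\rceil$, and let $f(k)$ be $1$ for $k\le\kappa$, be $2-k/\kappa$ for $\kappa\le k\le2\kappa$, and be $0$ for $k\ge2\kappa$. Define
\[
 \Phi=33\kappa^2\Psi+\sum_{\text{windows}}f(k)\rho.
\]

\begin{lem}\label{lem:clock}
$\Phi$ is a clock, and $|\Phi|=O(g^{5/2}\log^2g)$. If a simplex has no vertical facet and at most $\kappa$ beads in each window, then it is good and $\Phi$ is an integer on it.
\end{lem}

\begin{proof}
We have $|\Phi|\le33\cdot26\,\kappa^2NR+8\kappa^3R$, which gives the bound. Consider the three kinds of walls.

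(a) Exchanging two posts changes neither $\Psi$ nor any $\rho$. In the other cases, crossing upward raises $\Psi$ by at least $N$. The end velocities of two other windows change, which alters the sum by at most $4(2\kappa)^3<33\kappa^2N$. So $\Phi$ increases.

(b) Crossing upward raises $\Psi$ by at least $1$. One window loses a bead $i$ and another gains it, at $\tau_i\in\{0,1\}$. For either window, compare $\rho$ with and without $i$, and let $k$ be the number of beads including $i$. The $k$ sets $I$ that begin or end at $i$ contribute at most $k^2$ in absolute value. The other sets correspond bijectively to those of the shorter list, and at most $k^2/4$ of them contain $i$.

For such a set, $|I|$ changes by $1$ and $\lfloor\tau_I\rfloor$ by at most $1$. If $ab>0$, all the signs $\epsilon$ are equal. If $ab<0$, then $|b-a|>|a|$, so changing $p$ by $1$ changes the sign of $pa+m(b-a)$ for at most one $m$. The inner sum thus changes by at most $3$, and $\rho$ by at most $2k^2$.

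If $k>2\kappa$, then $f\rho$ is zero before and after. Otherwise it changes by at most $2k^2+k^3/\kappa\le16\kappa^2$. The two windows together give at most $32\kappa^2$, so $\Phi$ increases.

(c) Only one $\rho$ can change. It is unchanged if the wall is vertical, and otherwise rises by $1$ in the upward direction. So $\Phi$ rises by $0$ or by $f(k)$, respectively.

The last assertion follows since $f(k)=1$ for $k\le\kappa$.
\end{proof}

\subsection*{The count}

\begin{lem}\label{lem:count}
Modulo $\bZ^n$, the triangulation $T$ has $(g+1)!/13!$ maximal simplices. At least a fifth of them have no vertical facet and at most $\kappa$ beads in each window.
\end{lem}

\begin{proof}
There are $(R-1)!/13!$ cyclic orders of the dividers. Since $N+R-1=g+1$, there are $\binom{g+1}{R-1}$ lists $(k_1,\dots,k_R)$ of window sizes. For each list there are $N!/\prod k_\nu!$ ways to distribute the beads and $\prod k_\nu!$ choices of alcoves. This gives the total. It also shows that, for a uniformly random simplex, the cyclic order and the list are uniform, and that given the distribution of the beads the alcoves are independent and uniform.

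A given window is empty with probability $(R-1)/(g+1)$. It has at least $\kappa$ beads with probability
\[
 \prod_{j=0}^{\kappa-1}\frac{N-j}{g+1-j}\le\Big(1-\frac{R-1}{g+1}\Big)^\kappa=g^{-1+o(1)}.
\]
Both dividers next to $w_0$ are posts with probability at least $1-26/(R-1)$. So with probability at least $15/16-o(1)$, all windows have between $1$ and $\kappa$ beads and both neighbors of $w_0$ are posts. Condition on this event.

There are then no facets of kind (a). In a window not adjacent to $w_0$ we have $a,b<0$, so its facets are not vertical. In the two remaining windows $\{a,b\}=\{-1,3\}$. Up to the symmetry $\tau\mapsto1-\tau$, their vertical walls are given by $\tau_I=j$ with $|I|=4j$.

Project the section $\tau_I=j$ of $[0,1]^k$ along one coordinate of $I$. The image has Euclidean volume at most $j^{4j-1}/(4j-1)!$, and each wall in it has volume at least $1/(k-1)!$. There are at most $k$ sets $I$ of each size, and each wall lies in two alcoves. So the proportion of alcoves with a vertical facet is at most
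\[
 2\sum_{j\ge1}\frac{j^{4j-1}}{(4j-1)!}\le2\Big(\frac16+\frac{128}{5040}+4\sum_{j\ge3}(e/4)^{4j}\Big)<\frac12.
\]
The required proportion is therefore at least $(15/16-o(1))/4>1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemmas \ref{lem:clock} and \ref{lem:count}, some integer $m$ is the value of $\Phi$ on at least $c\,(g+1)!/(g^{5/2}\log^2g)$ good simplices modulo $\bZ^n$. Lemma \ref{lem:sweep} makes their images distinct cells modulo $\bZ^g$ of a decomposition of $\bR^g$ whose walls are simplices. Each has $l_\delta=1$. By \eqref{eq:simp} and (S2), the stratum has at least this dimension. For large $g$ this exceeds $g(g+1)/2$, so a component of $\APg$ of at least this dimension is an ET.
\end{proof}

\section{ETs and Jacobians of stable curves}

Let $C$ be a stable curve of genus $g$ with dual graph $\Gamma$, and let $[C]\in\APg$ be its Torelli image. Let $K_{3,3}^+$ be the complete bipartite graph on $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ with one more edge $e=a_1a_2$.

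\begin{thm}\label{thm:jac}
If $\Gamma$ is planar, or is $K_{3,3}^+$ or $K_5$, then $[C]$ does not lie on an ET.
\end{thm}

The graph $K_{3,3}^+$ is not planar and has first Betti number $5$. The components of $C$ may have any genus, so the conjecture of \cite{Ale01} fails for every $g\ge5$.

A \emph{dicing} \cite{ER} is a decomposition cut out by hyperplanes $x_f\in\bZ$, where every linearly independent subset of the forms $x_f$ extends to a basis of $X^*$. We discard zero forms and repetitions up to sign; then at most three forms lie in any plane. Dicings are Delaunay and satisfy the hypothesis of (S3). The edge coordinates define a dicing $\Delta(\Gamma)$ for $X=H_1(\Gamma,\bZ)$, and $[C]\in\str[\Delta(\Gamma)]$ by \cite{Ale04}. We write $K(\Gamma)$ for $K(\Delta(\Gamma))$.

A dicing is \emph{graphic} if $X=\bZ^{r+1}/\bZ(1,\dots,1)$ and its forms are some of the $z_i-z_j$. By planar duality, $\Delta(\Gamma)$ is graphic when $\Gamma$ is planar. Omitting forms from a graphic dicing gives a graphic dicing, possibly pulled back from a quotient lattice.

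Define $\varphi:K(\Delta)\to X\otimes X$ by $\varphi(\lambda)=\sum\lambda_v\,v\otimes v$. If $0,x,y,x+y$ lie in one cell, let $[x,y]$ be the class of the relation with coefficients $1,-1,-1,1$. Then $\varphi[x,y]=x\otimes y+y\otimes x$.

\begin{lem}\label{lem:crit}
If $\Delta$ is a dicing and $\varphi$ is injective, then $\str[\Delta]$ lies in the main component.
\end{lem}

\begin{proof}
The stratum is irreducible by (S3). The forms in the Voronoi cone $\sigma$ are affine on the vertices of each cell, so they annihilate the image of $\varphi$. Hence $\dim\sigma\le\binom{r+1}2-h^0(\Delta)$. By (S2) and (S4), the main component contains a dense subset of the stratum.
\end{proof}

\begin{lem}\label{lem:coarse}
For $\Gamma$ as in Theorem \ref{thm:jac}, every periodic face-fitting coarsening of $\Delta(\Gamma)$ with convex cells is obtained by omitting some of the forms.
\end{lem}

\begin{proof}
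Fix a form $x_f$, and choose one other form $x_h$ from each dependent triple containing it. These $x_h$ are independent on $x_f=0$. For a graphic dicing and $x_f=z_i-z_j$, they are among the $z_k-z_i$. In the other two cases the triples are the $3$-edge cuts. There are none in $K_5$. In $K_{3,3}^+$ they come from the trivalent vertices, so at most two contain $f$, and these span different planes.

Where exactly two hyperplanes meet along a cell of codimension two, a convex face-fitting coarsening keeps or erases opposite walls together. Inside $x_f=0$, three hyperplanes meet only along the $x_h\in\bZ$. So within one region cut out by the $x_h\in\bZ$, the walls are all kept or all erased. Since $x_f$ and the $x_h$ extend to a basis of $X^*$, these regions are translates of each other. Hence the walls in $x_f\in\bZ$ are all kept or all erased.
\end{proof}

\begin{lem}\label{lem:inj}
The map $\varphi$ is injective for graphic dicings, for $\Delta(K_{3,3}^+)$ and for $\Delta(K_5)$.
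\end{lem}

\begin{proof}
\emph{Graphic dicings.} Cutting along all $z_i-z_j\in\bZ$ gives a unimodular triangulation, so each $L_\delta$ is generated by the relations across the new walls inside $\delta$. For a wall in $z_i-z_j\in\bZ$ this relation is $[e_i,e_j]$, where the $e_i$ are the standard vectors. Thus $K(\Delta)$ is generated by the $[e_i,e_j]$ for which $z_i-z_j$ is not a form of $\Delta$. Their images are independent, since $(z_i-z_j)^2$ is nonzero on $[e_i,e_j]$ and zero on the others.

Consequently, a linear identity among classes $[x,y]$ supported on one planar subgraph holds in $K(\Gamma)$ as soon as it holds for the symmetric products $xy$. We use this repeatedly below.

We also use the usual description of the cells of $\Delta(\Gamma)$. The vertices of a maximal cell correspond to the orientations of $\Gamma$ with prescribed out-degrees, and these orientations are strongly connected. Any two differ by reversing edge-disjoint directed cycles. Fixing the direction of an edge defines a proper face.

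\smallskip
\emph{The graph $K_{3,3}^+$.} Each $b_k$ has in-degree $1$ or $2$, so exactly one of its edges, say $a_{i_k}b_k$, is directed differently from the other two. Up to reversal and symmetry, $b_1$ and $b_2$ have in-degree $1$. Given the in-degree of $b_3$, an orientation is specified by the word $i_1i_2i_3$ and the direction of $e$. The out-degrees of the $a_i$ are positive, that of $a_3$ is at most $2$, and their sum is $3$ plus the in-degree of $b_3$. Up to exchanging $a_1$ and $a_2$, this leaves five cells.

\begin{center}\small
\begin{tabular}{c|c|l|l}
in$(b_3)$&out$(a_i)$&words with $a_1\to a_2$&words with $a_2\to a_1$\\\hline
1&1,1,2&233, 323, 332&133, 313, 331\\
1&2,1,1&123, 132, 213, 231, 312, 321&113, 131, 311\\
2&3,1,1&111, 122, 212, 133, 313&112\\
2&2,1,2&333, 311, 131, 322, 232&132, 312\\
2&2,2,1&222, 211, 121, 233, 323&111, 122, 212, 133, 313
\end{tabular}
\end{center}

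Let $t_k$ be the triangle $a_1a_2b_k$. Two orientations of a cell in which $t_k$ is a directed cycle form a parallelogram with their reversals along $t_k$. Use the following pairs from the third column:
\begin{itemize}
\item in row 2, the pairs $(213,231)$, $(123,321)$, $(132,312)$;
\item in row 4, the pair $(311,131)$;
\item in row 5, the pairs $(211,222)$, $(233,222)$, $(121,222)$, $(323,222)$.
\end{itemize}
Each parallelogram eliminates the first word of its pair. Six vertices remain in every row, and they are affinely independent because the cell has dimension $5$. So these parallelograms generate all relations. Hence $K(\Gamma)$ is generated by the classes $[t_k,y]$, where $y$ is a $4$-cycle through the other two $b$'s.

Let $s_k$ be the path $a_1b_ka_3$, and let $(i,j,k)$ run over the cyclic shifts of $(1,2,3)$. Up to sign, the three $4$-cycles through $b_i$ and $b_j$ are $t_i-t_j$, $s_i-s_j$ and their sum. The class $[t_k,y]$ is additive in these, since $\Gamma-a_3b_k$ is planar. Also $\sum_k[t_k,t_i-t_j]=0$, since $\Gamma-a_3$ is planar. So $K(\Gamma)$ is generated by the three classes $[t_k,s_i-s_j]$ and two of the classes $[t_k,t_i-t_j]$. Their images are independent, because $t_1,t_2,t_3,s_1-s_2,s_2-s_3$ is a basis of $X$.

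\smallskip
\emph{The graph $K_5$.} We first show that the relations of a maximal cell are generated by those of its proper faces. Fix a vertex $v$ of the cell. Any vertex other than the reverse of $v$ is $v+\sum y_i$, for edge-disjoint directed cycles $y_i$ which together miss an edge. It is thus expressed through $v$ and the $v+y_i$ inside a proper face. Apart from the reverse of $v$, it therefore suffices to express all directed cycles through six of them, by identities which each miss an edge. There are three out-degree sequences.

For $(1,1,2,3,3)$, take the path $1\to2\to3\to4\to5$ with all other edges directed backward. It has only six directed cycles.

For $(1,2,2,2,3)$, take $1\to2\to3\to1$ and $4\to\{1,2,3\}\to5\to4$. The directed cycles are the triangle $123$ and the nine cycles $P_{ij}$ which enter it at $i$ and leave it at $j$. Use $P_{13}=P_{12}+P_{23}-P_{22}$ and its cyclic shifts, and write the triangle as $P_{12}+P_{21}-P_{11}-P_{22}$.

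For $(2,2,2,2,2)$, take the edges $\alpha_i=(i\to i+1)$ and $\alpha'_i=(i\to i+2)$, $i\in\bZ/5$. The directed cycles are $A=\sum\alpha_i$, $A'=\sum\alpha_i'$ and
\[
 T_i=\alpha_i+\alpha'_{i+1}+\alpha'_{i+3},\qquad Q_i=\alpha'_i+\alpha_{i+2}+\alpha_{i+3}+\alpha_{i+4}.
\]
Use $T_i=Q_{i+1}+Q_{i+3}-A$ and $A'=T_2+T_3+T_4-Q_0$. Only this cell contains the reverse of $v$. That vertex is eliminated by the parallelogram on the edge-disjoint triangles $T_0,T_1$.

So $K(K_5)$ is generated by the images of the groups $K(K_5-f)$. By the graphic case, each is free of rank $15-9=6$. Call $[y,y']$ a \emph{bowtie at} $a$ if $y,y'$ are triangles meeting only in the vertex $a$. Up to sign there are three at each vertex. For edges $h,h'$ at $a$, the function $x_hx_{h'}$ takes the value $\pm1$ on the two bowties at $a$ that separate $h$ from $h'$, and $0$ on all other bowties. The graph $K_5-f$ contains two bowties at each of three vertices. These functions give an integral dual basis for them, so they form a basis of $K(K_5-f)$. Thus bowties generate $K(K_5)$.

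Name the vertices $a,b,i,j,k$, and write $t_{abi}$ and so on for oriented triangles. In the planar graph $K_5-ij$ we have
\[
 [t_{abi},t_{ajk}]+[t_{abi},t_{bkj}]=[t_{abi},t_{abk}-t_{abj}].
\]
Sum over the cyclic shifts of $(i,j,k)$. The three right sides all lie in $K_5-ij$, and their sum is zero. This expresses one bowtie at $b$ through the other two and the three at $a$. So $K(K_5)$ is generated by the three bowties at $a$ and two at each other vertex. In a linear relation among their images, the functions $x_hx_{h'}$ force the last eight coefficients to vanish. The first three images are distinct monomials in the basis of $X$ formed by the triangles through $a$. Hence all eleven are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Take an irreducible component of $\APg$ through $[C]$. By (S1), its generic point lies in the stratum of a coarsening $\Delta'$ of $\Delta(\Gamma)$. By Lemma \ref{lem:coarse}, $\Delta'$ arises by omitting forms, that is, by contracting edges of $\Gamma$. All proper contractions of $K_{3,3}^+$ and $K_5$ are planar, so $\Delta'$ is either graphic or $\Delta(\Gamma)$ itself. By Lemmas \ref{lem:inj} and \ref{lem:crit}, the component is the main one.
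\end{proof}

Thus lying on an ET does not pass from a subgraph to a larger graph. It does pass to degenerations, because ETs are closed. By \cite[\S5]{Ale01}, $[C]$ therefore lies on an ET whenever smoothing some of the nodes of $C$ gives a curve with dual graph $K_{3,3}$. We leave the converse open.

\begin{que}
Does every stable curve whose Torelli image lies on an ET arise in this way?
\end{que}

\begin{thebibliography}{Ale04}
\bibitem[Ale01]{Ale01} V. Alexeev, \emph{On extra components in the functorial compactification of $A_g$}, Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 1--9; arXiv:math/9905142.
\bibitem[Ale02]{Ale02} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. (2) 155 (2002), 611--708.
\bibitem[Ale04]{Ale04} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. 40 (2004), 1241--1265.
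\bibitem[DRS]{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.
\bibitem[DG]{DG} M. Dutour Sikiri\'c and A. Garber, \emph{Periodic triangulations of $\bZ^n$}, arXiv:1810.10911.
\bibitem[ER]{ER} R. M. Erdahl and S. S. Ryshkov, \emph{On lattice dicing}, European J. Combin. 15 (1994), 459--481.
\bibitem[HKN]{HKN} J. Hofscheier, L. Katth\"an and B. Nill, \emph{Spanning lattice polytopes and the uniform position principle}, arXiv:1711.09512.
\bibitem[NSW]{NSW} E. Nevo, F. Santos and S. Wilson, \emph{Many triangulated odd-spheres}, arXiv:1408.3501.
\bibitem[Ram]{Ram} J. Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika 44 (1997), 162--194.
\bibitem[Sta]{Sta} R. P. Stanley, \emph{Eulerian partitions of a unit hypercube}, Higher combinatorics (M. Aigner, ed.), Reidel, 1977, 49.
\end{thebibliography}
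\end{document}
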